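\documentclass[reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exam}[thm]{Example}
\newtheorem{cons}[thm]{Construction}
\numberwithin{equation}{section}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\A}{\mathcal{A}}
\renewcommand{\H}{\mathcal{H}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\cyc}{\mathrm{cyc}}
\newcommand{\Wg}{\mathrm{Wg}}
\newcommand{\Moeb}{\mathrm{Moeb}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title[A Criterion for Asymptotic Bi-Freeness]{A Criterion for Asymptotic Bi-Freeness and Random Bi-Matrix Models for All Bi-Free Distributions}
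\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper, Voiculescu's asymptotic freeness theorem is extended to bi-matrix models with entries in arbitrary non-commutative probability spaces, under a condition that is both necessary and sufficient. Given bounds on moments, independent bi-matrix models that are each asymptotically bi-free from Gaussian matrices become asymptotically bi-free from one another when rotated by independent Haar unitaries. The condition holds for every self-averaging model, with no rate of convergence required. Examples include matrices with bosonic entries in any states for which traces factorize, and the matrices attached to representations of unitary groups. Furthermore, every positive two-faced distribution, and hence every bi-free product of such distributions, is the limit of a unitarily invariant random bi-matrix model whose entries are $D\times D$ matrices, where $D$ may tend to infinity arbitrarily slowly. If $D$ stays bounded, the left and right variables must commute in the limit.
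\end{abstract}

\maketitle

\section{Introduction}

Voiculescu introduced bi-free independence in \cite{V2014} in order to study the left and right actions on a reduced free product together. Its combinatorial description was proposed by Mastnak and Nica in \cite{MN} and established by Charlesworth, Nelson, and Skoufranis in \cite{CNS}. What distinguishes the theory from free probability is that a left and a right variable of the same pair of faces need not commute. This already occurs for the bi-free central limit distributions.

The link between free probability and random matrices, found in \cite{V1991}, rests on a general principle: independent, unitarily invariant ensembles whose traces concentrate are asymptotically free. Skoufranis began the search for a bi-free counterpart in \cite{S}, by letting matrices act on the left and on the right of a space of matrices. When the entries commute, the resulting bi-freeness comes from ordinary asymptotic freeness, and the left and right variables commute in the limit. The same restriction confines the microstate entropy of \cite{CS} to tracially bi-partite systems. To go further, \cite{S} used creation and annihilation operators as entries, following Shlyakhtenko \cite{Sh}. Additional models of both kinds were given by Gao in \cite{G1,G2}.

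The models with non-commuting entries have been treated one at a time, and no general principle was available for them. Some hypothesis is needed: Curran and Speicher showed in \cite{CuS} that Haar unitaries can fail to produce asymptotic freeness when the entries do not commute. On the positive side, asymptotic freeness for the matrices attached to representations of unitary groups was proved by Collins, Novak, and \'Sniady in \cite{CoNS}, following work of Biane \cite{B} and of Bufetov and Gorin \cite{BG}.

The goal of this paper is to determine which bi-matrix models become bi-free, and which distributions such models can produce. The answer to the first question, Theorem \ref{thm:main}, is that one can test each model on its own. \emph{Independent models that are each asymptotically bi-free from Gaussian matrices are, after independent Haar rotations, asymptotically bi-free from one another.} Apart from bounds on moments, nothing is assumed about the entries or the states. To our knowledge this is new even for ordinary freeness. The answer to the second question, Theorem \ref{thm:universal}, is that \emph{every positive two-faced distribution occurs}, and that finite matrices of polynomials in Gaussian random variables suffice. All convergence in this paper is convergence of moments. Operator norms are a separate matter; see \cite{Sh2026} for a failure of strong convergence with fermionic entries.

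The paper has six further sections. Section \ref{sec:background} recalls the moment formula for bi-freeness, the bi-matrix construction, and the Weingarten formula.

Replicas of a bi-matrix model are introduced in Section \ref{sec:replicas}. These are several copies of the matrix space that share one set of entries. They are used to define an intrinsic property, called planarity, and to state the main theorem.

The asymptotic bi-freeness of planar models is proved in Section \ref{sec:planar}. With non-commuting entries, crossing terms in the Weingarten expansion can have the same order in $N$ as non-crossing ones. Each such term is shown to vanish by examining the first moment at which it departs from a non-crossing pattern.

Self-averaging models are examined in Section \ref{sec:self}. A monogamy argument shows that they are planar. This yields a bi-free theorem with the same hypotheses as Voiculescu's, and applications to matrix quantum mechanics and to representations of unitary groups.

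Random bi-matrix models for all distributions are constructed in Section \ref{sec:universal}, where it is also shown that their entries must in general have unbounded size. Finally, Section \ref{sec:test} proves that Gaussian matrices detect every failure of planarity.

\section{Background}
\label{sec:background}

Throughout, $\tr$ is the normalized trace on $\M_N(\bC)$, and inner products are linear in the first entry.

\subsection*{Bi-Freeness}
A \emph{two-faced distribution} is a unital positive linear functional $\nu$ on the $*$-algebra of non-commutative polynomials in self-adjoint \emph{left} variables $\{x_i\}_{i\in I}$ and self-adjoint \emph{right} variables $\{y_j\}_{j\in J}$.

We regard the letters of a word $w$ of length $n$ as being \emph{applied} from right to left. We also give them \emph{positions} $1,\ldots,n$, by listing the left letters from left to right and then the right letters from right to left. This is the permutation $s_\chi$ of \cite{CNS}. Let $J_t$ be the set of positions of the first $t$ letters applied. Then $J_t$ is an interval. A left letter extends this interval by one point on the left, and a right letter extends it by one point on the right. For a set $V$ of positions, $w|_V$ denotes the corresponding subword.

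\begin{thm}[{\cite[Theorem 4.3.1]{CNS}}]
Let $w$ be a word in the variables of distributions $\nu_1,\ldots,\nu_m$, and let $\epsilon$ be the partition of its positions by colour, that is, by the index in $\{1,\ldots,m\}$. The moment of $w$ in the bi-free product is
\begin{equation}\label{eq:bifree}
\sum_{\substack{\tau,\sigma\in NC(n)\\ \tau\le\sigma\le\epsilon}}\mu_{NC}(\tau,\sigma)\prod_{V\in\tau}\nu(w|_V),
\end{equation}
where each factor uses the distribution of the colour of $V$.
\end{thm}

\subsection*{Bi-Matrices}
The following is the construction of \cite[Section 3]{S}.

\begin{cons}
Let $\A$ be a unital $*$-algebra with a state $\varphi$. Let $\H$ be its GNS inner product space, with cyclic vector $\Omega$. Give $\M_N(\bC)$ the inner product $\ip{x}{y}=\tr(y^*x)$ and let $E_{ij}$ be the matrix units. For $A\in\M_N(\A)$ define operators on $\M_N(\bC)\otimes\H$ by
\[
L(A)(x\otimes\eta)=\sum_{i,j}E_{ij}x\otimes A_{ij}\eta,\qquad
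R(A)(x\otimes\eta)=\sum_{i,j}xE_{ij}\otimes A_{ij}\eta .
\]
Then $L(A)^*=L(A^*)$ and $R(A)^*=R(A^*)$. A product of operators of the form $L(A)$ is again of this form, and likewise for $R$. Let $\Phi$ be the vector state given by $I_N\otimes\Omega$.
\end{cons}

Suppose the letter in position $p$ of a word $w$ is $L(A_p)$ or $R(A_p)$. The definitions give
\begin{equation}\label{eq:expand}
\Phi(w)=\frac1N\sum_{i_1,\ldots,i_n}\varphi\Big(\prod_p (A_p)_{i_p\, i_{\gamma(p)}}\Big),\qquad \gamma=(1\,2\,\cdots\,n).
\end{equation}
Here and below, entries are multiplied in the order in which their letters are written in $w$, and not in the order of their positions.

\subsection*{Haar Unitaries}
For $\rho\in S_n$ let $\cyc(\rho)$ be its number of cycles and let $|\rho|=n-\cyc(\rho)$. If $U$ is an $N\times N$ Haar unitary and $N\ge n$, then by \cite{CoS}
\begin{equation}\label{eq:wg}
\bE\prod_{p=1}^n U_{a_pi_p}\overline{U_{b_pj_p}}=\sum_{\sigma,\tau\in S_n}\Wg(\tau^{-1}\sigma)\prod_p\delta_{b_p,a_{\sigma(p)}}\delta_{j_p,i_{\tau(p)}},
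\end{equation}
where $\Wg(\rho)=N^{-n-|\rho|}(\Moeb(\rho)+O(N^{-2}))$ and $\Moeb$ is multiplicative over cycles.

We identify a non-crossing partition with the permutation that runs through each block in increasing order. Then $\tau\in NC(n)$ exactly when $|\tau|+|\tau^{-1}\gamma|=n-1$. For such $\tau$, the equality $|\tau^{-1}\sigma|+|\sigma^{-1}\gamma|=|\tau^{-1}\gamma|$ holds exactly when $\sigma\in NC(n)$ and $\tau\le\sigma$. In that case $\Moeb(\tau^{-1}\sigma)=\mu_{NC}(\tau,\sigma)$. See \cite[Lecture 23]{NS}.

\section{Replicas and Planar Models}
\label{sec:replicas}

For each $N$, let $\{A_i\}_{i\in I}$ and $\{B_j\}_{j\in J}$ be self-adjoint elements of $\M_N(\A_N)$, where $\A_N$ has a state $\varphi_N$. The dependence on $N$ will be suppressed. We call the operators $L(A_i)$ and $R(B_j)$ the \emph{left} and \emph{right letters}.

\begin{cons}
For a finite set $S$ of \emph{labels}, form the space
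\[
\Big(\bigotimes_{\alpha\in S}\M_N(\bC)\Big)\otimes\H \qquad\text{with the unit vector}\qquad \xi=I_N\otimes\cdots\otimes I_N\otimes\Omega.
\]
The copies of $\M_N(\bC)$ are the \emph{replicas}. Unused replicas will be added freely. Given a letter $Z$, let $Z^\alpha$ denote its action on replica $\alpha$ and on $\H$. A product $W$ of such operators is a \emph{replica word}. We write $W_\alpha$ for the subword of letters labelled $\alpha$, and $W_{\setminus\alpha}$ for the subword of the remaining letters.

Each replica is the tensor product of a \emph{left leg}, carrying the row index, and a \emph{right leg}, carrying the column index. Left letters act only on left legs and on $\H$. Right letters act only on right legs and on $\H$. The left leg of $\alpha$ and the right leg of $\beta$ together form a copy of $\M_N(\bC)$. Let $P_{\alpha\beta}$ be the orthogonal projection onto the identity matrix in this copy. Thus $P_{\alpha\alpha}$ is the map $x\mapsto\tr(x)I_N$ on replica $\alpha$. A direct computation gives
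\begin{equation}\label{eq:monogamy}
\|P_{\alpha\beta}P_{\alpha\beta'}\|=\frac1N\qquad\text{for }\beta\ne\beta'.
\end{equation}
For a permutation $\pi$ of $S$, let $\xi_\pi$ be the unit vector defined like $\xi$, but with the left leg of each $\alpha$ paired with the right leg of $\pi(\alpha)$. Renaming the right legs carries $\xi_\pi$ to $\xi$ and carries replica words to replica words.
\end{cons}

\begin{defn}\label{defn:model}
A sequence of families as above is a \emph{bi-matrix model} with limit $\nu$ if
\begin{enumerate}
\item $\Phi(w)\to\nu(w)$ as $N\to\infty$ for every word $w$ in the letters, and
\item $\sup_N\|W\xi\|<\infty$ for every replica word $W$.
\end{enumerate}
\end{defn}

Condition (2) is automatic if each letter is bounded in norm uniformly in $N$. It implies that $\|W\xi_\pi\|$ is bounded for every $\pi$.

\begin{defn}
Bi-matrix models are \emph{independent} if their entries lie in different factors of a tensor product algebra, equipped with the product state. To \emph{rotate} them is to replace each matrix $A$ of the $k$th model by $U_kAU_k^*$. Here the $U_k$ are independent Haar unitaries, and the expectation over them is included in $\Phi$. The models are \emph{asymptotically bi-free} if their mixed moments tend to \eqref{eq:bifree}.
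\end{defn}

A model is \emph{unitarily invariant} if conjugation by a fixed unitary does not change the joint distribution of its entries. Rotation has no effect on such a model. The basic example is the \emph{Gaussian model}, whose letters are $L(X_j)$ and $R(X_j)$ for a sequence $X_1,X_2,\ldots$ of independent GUE matrices with $\bE\,\tr(X_j^2)=1$. We say that a model \emph{passes the Gaussian test} if it is asymptotically bi-free from an independent Gaussian model. As $\Phi$ is unchanged when all matrices are conjugated by one unitary, it does not matter whether the model is rotated first.

\begin{defn}
A replica word with labels in a totally ordered set is \emph{stacked} if the label of each left letter is at most, and the label of each right letter is at least, every label applied before it.

A bi-matrix model with limit $\nu$ is \emph{planar} if the following hold as $N\to\infty$ for every stacked word $W$, with smallest label $\alpha$ and largest label $\omega$.
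\begin{enumerate}[(P1)]
\item For each label $\beta$ of $W$, $\|P_{\alpha\beta}W\xi\|\to0$ if $\beta\ne\alpha$, and $\|P_{\beta\omega}W\xi\|\to0$ if $\beta\ne\omega$.
\item For $\beta\in\{\alpha,\omega\}$, $\|P_{\beta\beta}W\xi-\nu(W_\beta)W_{\setminus\beta}\xi\|\to0$.
\end{enumerate}
\end{defn}

Condition (P1) says that the entries do not carry an index from one replica to another. Condition (P2) says that the trace over an outermost replica acts as a scalar. The main theorem is the following.

\begin{thm}\label{thm:main}
\begin{enumerate}
\item Any finite collection of independent planar bi-matrix models is asymptotically bi-free after rotation.
\item For a bi-matrix model, the following are equivalent:
\begin{enumerate}
\item it is planar;
\item after rotation, it is asymptotically bi-free from every independent planar model;
\item it passes the Gaussian test.
\end{enumerate}
\end{enumerate}
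In particular, independent models that each pass the Gaussian test are asymptotically bi-free after rotation.
\end{thm}

Part (1) is proved in Section \ref{sec:planar} and part (2) in Section \ref{sec:test}. The following example, of the kind used in \cite{CuS}, shows that the condition is not automatic.

\begin{exam}
Let $(\A,\varphi)=(\M_N(\bC),\tr)$ and $A_{ij}=E_{ji}$, and take $L(A)$ as the only letter. This is a self-adjoint unitary with $\Phi(L(A))=1/N$. It exchanges the left leg of a replica with the left leg of $\H=\M_N(\bC)$. Hence $\|P_{12}L(A)^1L(A)^2\xi\|=1$, where superscripts are labels, and (P1) fails. Correspondingly, if $X$ is a GUE matrix, then $(AX)^4=X^2\otimes X^2$. Its expected trace is $1$, whereas freeness would give the limit $0$.
\end{exam}

\section{Asymptotic Bi-Freeness of Planar Models}
\label{sec:planar}

Fix independent planar models and a word $w$ of length $n$ in their letters. Let $A_p$ be the matrix in position $p$. For $\tau\in S_n$ preserving colours, put
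\[
T(\tau)=\sum_{i_1,\ldots,i_n}\varphi\Big(\prod_p(A_p)_{i_p\,i_{\tau(p)}}\Big).
\]
With commuting entries this is an expected product of traces, of order $N^{\cyc(\tau)}$. In general it can be much larger.

Call $p$ a \emph{descent} of $\tau$ if $\tau(p)\le p$, and let $b(\tau)$ be the number of descents. Cutting the cycles of $\tau$ after each descent divides $\{1,\ldots,n\}$ into $b(\tau)$ increasing sequences, which we call \emph{runs}. Label each letter of $w$ by its run to obtain a replica word $W$. Define $\pi(\alpha)=\beta$ when $\tau$ maps the last element of the run $\beta$ to the first element of the run $\alpha$.

Each run has a single colour. Hence vectors such as $W\xi$ are tensor products, over the colours, of vectors of the same kind for the individual models. In particular, Definition \ref{defn:model}(2) applies to them, and (P1) and (P2) may be used in one tensor factor at a time.

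Write $W=W_{>t}W_{\le t}$, where $W_{\le t}$ consists of the first $t$ letters applied. A descent $p$ is \emph{completed at time $t$} if both $p$ and $\tau(p)$ lie in $J_t$. Let $\Pi_t$ be the product of the projections $P_{\alpha\beta}$ corresponding to these descents, where $p\in\beta$ and $\tau(p)\in\alpha$. For other norm bounds on contractions of this kind, see \cite{CY}.

\begin{lem}\label{lem:amplitude}
We have $T(\tau)=N^{b(\tau)}\ip{W\xi}{\xi_\pi}$. Moreover, $\Pi_t$ commutes with every letter of $W_{>t}$, and there is a constant $C$, independent of $N$, with
\[
|\ip{W\xi}{\xi_\pi}|\le C\,\|\Pi_tW_{\le t}\xi\|\qquad\text{for }0\le t\le n.
\]
\end{lem}

\begin{proof}
A run meets each interval $J_t$ in consecutive terms. Its letters are therefore applied from the inside outwards, and they build in their replica the matrix product of the $A_p$ along the run. Pairing with $\xi_\pi$ identifies the column index of $\pi(\alpha)$ with the row index of $\alpha$, sums over all indices, and divides by $N^{b(\tau)}$. This proves the formula.

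Suppose the descent from $\beta$ to $\alpha$ is completed at time $t$. The first element of $\alpha$ lies in $J_t$, so every later letter of $\alpha$ is a right letter. Similarly, every later letter of $\beta$ is a left letter. Thus no letter of $W_{>t}$ acts on either leg of $P_{\alpha\beta}$. Since $\Pi_t\xi_\pi=\xi_\pi$, we obtain
\[
\ip{W\xi}{\xi_\pi}=\ip{\Pi_tW_{\le t}\xi}{W_{>t}^*\xi_\pi},
\]
and the second vector is bounded in norm.
\end{proof}

\begin{lem}\label{lem:extremal}
For $\tau\in S_n$ we have $b(\tau)+\cyc(\tau^{-1}\gamma)\le n+1$. Equality holds exactly when each cycle of $\tau^{-1}\gamma$ has a single descent.
\end{lem}

\begin{proof}
Let $\kappa=\tau^{-1}\gamma$. A point $p<n$ is a descent of $\kappa$ if and only if $\tau^{-1}(p+1)<p+1$. These points are in bijection with the points that are not descents of $\tau$. Also, $n$ is always a descent of $\kappa$. Thus $b(\kappa)=n-b(\tau)+1$. Every cycle has at least one descent, so the result follows.
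\end{proof}

We call $\tau$ \emph{extremal} if equality holds. Every element of $NC(n)$ is extremal, but so are many crossing permutations. The next lemma removes the latter.

\begin{lem}\label{lem:key}
Let $\tau$ be extremal and preserve colours. Then $\ip{W\xi}{\xi_\pi}$ tends to $\prod_{V\in\tau}\nu(w|_V)$ if $\tau\in NC(n)$, and tends to $0$ otherwise.
\end{lem}

\begin{proof}
By a \emph{block at time $t$} we mean a non-empty intersection of a run with $J_t$. A block is \emph{closed} if it is an entire cycle of $\tau$, and \emph{open} otherwise. Say that $t$ is \emph{good} if
\begin{enumerate}[(i)]
\item every descent completed at time $t$ belongs to a closed block, and
\item the blocks form a non-crossing partition of $J_t$, in which every block nested inside another block is closed.
\end{enumerate}
The time $0$ is good. At a good time the open blocks lie in disjoint intervals, so they are ordered as $O_1<\cdots<O_k$.

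Suppose that $0,\ldots,t-1$ are good, and write $J=J_{t-1}$. We treat the case where the next letter is a left letter, in the position $s$ immediately to the left of $J$. The case of a right letter follows by reversing the order of the positions and replacing $\tau$ by its inverse. This operation preserves $b(\tau)$ and $\cyc(\tau^{-1}\gamma)$.

\emph{Step 1. If $\tau(s)\in J$, then $\tau(s)=\min O_1$.}
Certainly $\tau(s)=\min O_i$ for some $i$. Suppose $i\ge2$ and let $\kappa=\tau^{-1}\gamma$. Put $x=\min O_i-1\in J$. Then $\kappa(x)=s$, so $x$ is the unique descent in the cycle of $\kappa$ through $s$. This cycle is therefore contained in $[s,x]\subseteq J\cup\{s\}$.

If $p+1$ is the minimum of a closed block, then $\kappa(p)$ is the maximum of that block. All blocks to the left of $O_1$ are closed. Hence, starting at $s$, the iterates of $\kappa$ jump over these blocks to $\min O_1-1$ and then reach $z=\tau^{-1}(\min O_1)$. We have $z\ne s$ because $i\neq1$. We also have $z\notin J$. Indeed, if $z\in J$ and $z<\min O_1$, then $z$ would belong to $O_1$, while if $z\in J$ and $z\ge\min O_1$, then $O_1$ would be closed by (i). This contradicts the previous paragraph.

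\emph{Step 2. The possible transitions.}
By Step 1, the point $s$ either joins $O_1$ or starts a new block to the left of all the others. Any block that becomes nested is closed, so (ii) persists. The only descent that can be completed at this step is the one with image $s$. There are three cases.
\begin{enumerate}[(a)]
\item No descent is completed. Then $t$ is good.
\item The descent into $s$ comes from the block containing $s$. This block becomes closed, and $t$ is good.
\item The descent into $s$ comes from the last element of a different open block, necessarily of the same colour.
\end{enumerate}

\emph{Step 3. The vectors.}
For a good time $t$, let $W^\circ_t$ be obtained from $W_{\le t}$ by deleting the letters of the closed blocks. Let $c_t$ be the product of $\nu(w|_V)$ over the closed blocks $V$. We show by induction that, as long as all times up to $t$ are good,
\begin{equation}\label{eq:induct}
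e_t:=\Pi_tW_{\le t}\xi-c_tW_t^\circ\xi\longrightarrow0.
\end{equation}
Let $Z$ be the $t$th letter. It commutes with $\Pi_{t-1}$, so $\|Z^2e_{t-1}\|$ is bounded. Therefore $\|Ze_{t-1}\|^2\le\|e_{t-1}\|\,\|Z^2e_{t-1}\|\to0$, that is,
\begin{equation}\label{eq:step}
\Pi_{t-1}W_{\le t}\xi=c_{t-1}\,ZW^\circ_{t-1}\xi+o(1).
\end{equation}
Order the labels of $ZW^\circ_{t-1}$ as their blocks are ordered. By Step 2, each left letter was placed on the leftmost block that was not yet closed, and each right letter on the rightmost one. Hence $ZW^\circ_{t-1}$ is stacked, and so is its part of each colour. The label $\alpha$ of $Z$ is the smallest label.

In case (a), equation \eqref{eq:step} is \eqref{eq:induct}. In case (b) we have $\Pi_t=P_{\alpha\alpha}\Pi_{t-1}$, and \eqref{eq:induct} follows from (P2). In case (c) we have $\Pi_t=P_{\alpha\beta}\Pi_{t-1}$ with $\beta\ne\alpha$. Then (P1) gives $\|\Pi_tW_{\le t}\xi\|\to0$, so $\ip{W\xi}{\xi_\pi}\to0$ by Lemma \ref{lem:amplitude}.

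If case (c) never occurs, then $n$ is good. All blocks are then closed, so $\tau\in NC(n)$ and $\xi_\pi=\xi$, and \eqref{eq:induct} gives the stated limit. Conversely, if $\tau\in NC(n)$, then each run is a cycle and case (c) cannot occur.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(1)]
Insert $(UA_pU^*)_{ab}=\sum_{i,j}U_{ai}(A_p)_{ij}\overline{U_{bj}}$ into \eqref{eq:expand} and apply \eqref{eq:wg} to each colour. The entries of the unitaries are scalars, so the order of the other entries is not disturbed. The moment of the rotated word is
\[
\sum_{\sigma,\tau}N^{\cyc(\sigma^{-1}\gamma)-1-n-|\tau^{-1}\sigma|}\big(\Moeb(\tau^{-1}\sigma)+O(N^{-2})\big)\,T(\tau),
\]
where $\sigma$ and $\tau$ preserve colours. By Lemma \ref{lem:amplitude}, the term indexed by $(\sigma,\tau)$ is a bounded quantity multiplied by $N$ to the power
\[
\Big(|\tau^{-1}\gamma|-|\tau^{-1}\sigma|-|\sigma^{-1}\gamma|\Big)+\Big(b(\tau)+\cyc(\tau^{-1}\gamma)-n-1\Big).
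\]
The first bracket is non-positive by the triangle inequality, and the second by Lemma \ref{lem:extremal}. Thus only extremal $\tau$ can contribute to the limit, and by Lemma \ref{lem:key} only $\tau\in NC(n)$ do. For these, the first bracket vanishes exactly when $\sigma\in NC(n)$ and $\tau\le\sigma$. The limit is therefore \eqref{eq:bifree}.
\end{proof}

\section{Self-Averaging Models}
\label{sec:self}

In the classical theorem one assumes that expectations of products of traces factorize. The corresponding hypothesis here is that replicas are asymptotically independent in the tensor sense.

\begin{defn}
A bi-matrix model with limit $\nu$ is \emph{self-averaging} if, for every replica word $W$,
\[
\ip{W\xi}{\xi}\longrightarrow\prod_\alpha\nu(W_\alpha).
\]
\end{defn}

This convergence implies both conditions of Definition \ref{defn:model}. For commuting entries it is exactly the usual factorization, so the Gaussian model is self-averaging.

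If a model is self-averaging and $W_\alpha=W'_\alpha$ for every $\alpha$, then
\begin{equation}\label{eq:reorder}
\|W\xi-W'\xi\|\longrightarrow0,
\end{equation}
because the four inner products in the expansion of the squared norm have the same limit.

The definition says nothing about crossed pairings of legs. These are controlled by the monogamy of entanglement, in the elementary form \eqref{eq:monogamy}.

\begin{lem}\label{lem:crossed}
For a self-averaging model, $\ip{V\xi}{\xi_\pi}\to0$ for every replica word $V$ and every permutation $\pi$ other than the identity.
\end{lem}

\begin{proof}
Let the set of labels be $\{1\}\sqcup S$, where $\beta:=\pi(1)\in S$. Put $Y=V_{\setminus1}$. Add a disjoint copy $S'$ of $S$, and let $Y'$, $\pi'$, and $\beta'$ be obtained by replacing $S$ with $S'$. We extend $\pi$ by the identity on $S'$ and $\pi'$ by the identity on $S$. Let $Q=\prod_{\alpha\in S}P_{\alpha\alpha}$ and $Q'=\prod_{\alpha\in S'}P_{\alpha\alpha}$. By \eqref{eq:reorder},
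\[
\ip{V\xi}{\xi_\pi}=\ip{YV_1\xi}{\xi_\pi}+o(1)=\ip{V_1\xi}{QY^*\xi_\pi}+o(1).
\]
It suffices to show that $QY^*\xi_\pi\to0$.

The vector $Y^*\xi_\pi$ is fixed by $Q'$, and $Y'^*\xi_{\pi'}$ is fixed by $Q$. By symmetry, $QY^*\xi_\pi=Q'Y'^*\xi_{\pi'}$. Consequently
\[
\|QY^*\xi_\pi\|^2=\ip{Y^*\xi_\pi}{Y'^*\xi_{\pi'}}=\ip{Y'Y^*\xi_\pi}{\xi_{\pi'}}.
\]
Rename the right legs so that $\xi_\pi$ becomes $\xi$. Then $Y^*$ uses only labels in $\{1\}\sqcup S$, and $Y'$ uses only labels in $S'$. By \eqref{eq:reorder} we may interchange them, so
\[
\|QY^*\xi_\pi\|^2=\ip{Y'\xi_\pi}{Y\xi_{\pi'}}+o(1).
\]
The vector $Y'\xi_\pi$ is fixed by $P_{1\beta}$, since $Y'$ does not act on either leg of this projection. Likewise $Y\xi_{\pi'}$ is fixed by $P_{1\beta'}$. Both vectors are bounded, so their inner product is $O(1/N)$ by \eqref{eq:monogamy}.
\end{proof}

\begin{thm}\label{thm:self}
Every self-averaging model is planar. Hence independent, self-averaging, unitarily invariant bi-matrix models are asymptotically bi-free.
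\end{thm}

\begin{proof}
Let $W$ be a replica word, let $\alpha$ and $\beta$ be labels, and let $\delta$ be a new label. Form $\widetilde W$ from $W$ by giving the label $\delta$ to the left letters of $\alpha$ and to the right letters of $\beta$.

Suppose $\alpha\neq\beta$, and let $\pi$ be the cycle $\alpha\mapsto\beta\mapsto\delta\mapsto\alpha$. The vector $\widetilde W\xi_\pi$ has the identity matrix on the two legs of $P_{\alpha\beta}$. On the remaining legs it is a copy of $W\xi$, with those two legs renamed as the legs of $\delta$. As $W\xi$ has the identity matrix in replica $\delta$, we obtain
\[
\|P_{\alpha\beta}W\xi\|^2=\ip{W\xi}{\widetilde W\xi_\pi}=\ip{\widetilde W^*W\xi}{\xi_\pi}.
\]
This tends to $0$ by Lemma \ref{lem:crossed}, which proves (P1).

If $\alpha=\beta$, the same reasoning gives $\|P_{\beta\beta}W\xi\|^2=\ip{W\xi}{\widetilde W\xi}$. This tends to $|\nu(W_\beta)|^2c$, where $c=\lim\|W_{\setminus\beta}\xi\|^2$. In addition,
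\[
\ip{P_{\beta\beta}W\xi}{W_{\setminus\beta}\xi}=\ip{W\xi}{W_{\setminus\beta}\xi}\longrightarrow\nu(W_\beta)c.
\]
Expanding the squared norm in (P2) completes the proof.
\end{proof}

For many non-commuting entries, self-averaging follows from the factorization of ordinary traces. For $A\in\M_N(\A)$, write $\tr(A)=\frac1N\sum_iA_{ii}\in\A$.

\begin{thm}\label{thm:lie}
Let $A_1,\ldots,A_m\in\M_N(\A_N)$ be self-adjoint. Suppose that for all $A,B\in\{A_1,\ldots,A_m\}$ there are linear combinations $C$ and $D$ of $I_N,A_1,\ldots,A_m$, whose coefficients converge as $N\to\infty$, such that
\begin{equation}\label{eq:lie}
N[A_{ij},B_{kl}]=\delta_{kj}C_{il}+\delta_{il}D_{kj}.
\end{equation}
Suppose further that $\varphi(\tr(w))$ has a limit $\nu_0(w)$ for each matrix product $w$ of $A_1,\ldots,A_m$, and that
\[
\varphi\big(\tr(w_1)\cdots\tr(w_r)\big)\longrightarrow\nu_0(w_1)\cdots\nu_0(w_r)
\]
for all such products $w_1,\ldots,w_r$. Then the letters $L(A_i)$ and $R(A_i)$, for $1\le i\le m$, form a self-averaging model.
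\end{thm}

\begin{proof}
By a \emph{diagram} we mean a finite collection of cyclic words in $A_1,\ldots,A_m$, together with a total order on all their letters. To find its \emph{value}, expand the normalized trace of each cyclic word in entries, multiply all the entries in the given total order, and apply $\varphi$. An empty cyclic word contributes the factor $1$. By \eqref{eq:expand}, each $\ip{W\xi}{\xi}$ is the value of a diagram with one cyclic word per replica.

It therefore suffices to prove the following claim. The value of every diagram converges, and its limit is the product of the limits for its cyclic words, each taken with the induced order. We use induction on the number of letters. When the order lists the cyclic words one after another, each in its natural order, the claim is the hypothesis. Any other order is reached by interchanging adjacent letters, and we compute the effect of one interchange using \eqref{eq:lie}.

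If the two letters lie in different cyclic words, each term of \eqref{eq:lie} merges these words into one. The change in value is $N^{-2}$ times a combination, with bounded coefficients, of values of diagrams with fewer letters. It tends to $0$, and the induced orders are unchanged.

If the two letters lie in the same cyclic word, each term of \eqref{eq:lie} splits this word into two. The additional trace absorbs the factor $N^{-1}$. The change in value is thus a combination, with convergent coefficients, of values of diagrams with fewer letters. By the inductive hypothesis it converges, and its limit is the limiting change for that cyclic word alone, multiplied by the limits for the other words. The claim is therefore preserved by each interchange.
\end{proof}

\begin{exam}
Let $X_a$ and $P_a$ be the position and momentum matrices of matrix quantum mechanics. Their only non-zero commutators of entries are given by
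\[
[(X_a)_{ij},(P_a)_{kl}]=\frac{\mathrm{i}\hbar}{N}\,\delta_{il}\delta_{kj}.
\]
The $q=1$ model of \cite[Section 6]{S} concerns the vacuum state of such a system. Theorems \ref{thm:self} and \ref{thm:lie} apply to any unitarily invariant states in which traces converge and factorize. They show that independent systems in such states are asymptotically bi-free. Here $[L(X_a),R(P_a)]$ is $\mathrm{i}\hbar$ times the projection $x\mapsto\tr(x)I_N$, so left and right do not commute in the limit. Relations of this kind appear in the physics literature in \cite{HS}.
\end{exam}

\begin{exam}
Let $\rho_N$ be an irreducible representation of $U(N)$, and use the same symbol for the associated representation of $\mathfrak{gl}_N$. Let $\varphi$ be the normalized trace on its space, and put $A_{ij}=\rho_N(E_{ji})/M_N$, where $M_N>0$ and $N/M_N\to\hbar\in[0,\infty)$. This matrix is self-adjoint and unitarily invariant, and
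\[
N[A_{ij},A_{kl}]=\frac N{M_N}(\delta_{il}A_{kj}-\delta_{kj}A_{il}).
\]
The elements $\tr(A^k)$ are scalars by Schur's lemma. Thus Theorem \ref{thm:lie} applies as soon as they converge. Consequently, the pairs $(L(A),R(A))$ attached to the factors of a tensor product of such representations are asymptotically bi-free. Retaining only the left faces gives the asymptotic freeness proved in \cite{CoNS}. The faces do not commute in general, since $[L(A),R(A)]$ sends $I_N\otimes\Omega$ to $(N/M_N)(\tr(A)I_N-A)\Omega$.
\end{exam}

\section{Random Bi-Matrix Models for All Distributions}
\label{sec:universal}

We now show that self-averaging places no restriction on the limit. The construction begins with a central limit argument in the spirit of \cite{Sp}.

\begin{cons}
Fix $s,k\ge1$, and let $e_0,\ldots,e_s$ be the standard basis of $\bC^{s+1}$. On $(\bC^{s+1})^{\otimes k}$, let $\sigma_{a,j}$ act as $e_ae_0^*$ on the $j$th factor and as the identity on the others. Let $X_1,\ldots,X_k$ be independent GUE matrices, and define
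\[
C_a=\frac1{\sqrt k}\sum_{j=1}^kX_j\otimes\sigma_{a,j}\qquad(1\le a\le s).
\]
The entries of $C_a$ are random matrices of size $D=(s+1)^k$. As the state, we take the expectation of the vector state given by $e_0^{\otimes k}$.
\end{cons}

Let $l_a$ and $r_a$, for $1\le a\le s$, be the left and right creation operators on the full Fock space over $\bC^s$.

\begin{lem}\label{lem:clt}
Let $W$ be a replica word in $L(C_a)$, $R(C_a)$, and their adjoints. As $N$ and $k$ tend to infinity, in any manner, $\ip{W\xi}{\xi}$ tends to the product over $\alpha$ of the vacuum moments of $W_\alpha$, with $L(C_a)$ replaced by $l_a$ and $R(C_a)$ by $r_a$.
\end{lem}

\begin{proof}
Suppose $W$ has length $n$, and expand it as $k^{-n/2}$ times a sum over indices $j_1,\ldots,j_n$. Each term is a moment of the $\sigma_{a,j}$ multiplied by an expected product of traces of GUE words, with one trace for each replica. Both factors are bounded uniformly in $N$ and $k$. The first vanishes if some index occurs only once. Hence only pairings contribute to the limit, each with weight tending to $1$.

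For a pairing, the first factor is $1$ if every pair consists of some $\sigma_{a,j}$ and of $\sigma_{a,j}^*$ applied later, and it is $0$ otherwise. By \cite{V1991} and the concentration of GUE traces, the second factor tends to $1$ if every pair stays within one replica and the pairing is non-crossing in the positions of each $W_\alpha$. Otherwise it tends to $0$. The surviving pairings are exactly those that count the vacuum moments of the $W_\alpha$; see \cite[Theorem 7.4]{V2014} and \cite[Section 6]{S}.
\end{proof}

\begin{thm}\label{thm:universal}
Let $\nu$ be a two-faced distribution in finitely many variables, and let $D_N\ge1$ be any sequence tending to infinity. There is a unitarily invariant, self-averaging bi-matrix model with limit $\nu$ whose entries are square matrices, of size at most $D_N$, of polynomials in Gaussian random variables.
\end{thm}

\begin{proof}
First let $\nu$ be the distribution of self-adjoint operators $T_i$ (left) and $S_j$ (right) on $\bC^{s+1}$, in the vector state given by $e_0$. Put $l_0=r_0=1$, and for $T\in\M_{s+1}(\bC)$ define
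\[
\lambda(T)=\sum_{a,b=0}^sT_{ab}\,l_a\Big(1-\sum_{c=1}^sl_cl_c^*\Big)l_b^*,\qquad
\rho(T)=\sum_{a,b=0}^sT_{ab}\,r_a\Big(1-\sum_{c=1}^sr_cr_c^*\Big)r_b^*.
\]
Both expressions in parentheses equal the vacuum projection. Identify $\bC^{s+1}$ with the span of the vacuum and the tensors of length one. Then $\lambda(T)=\rho(T)=T\oplus0$, so $(\{\lambda(T_i)\},\{\rho(S_j)\})$ has distribution $\nu$.

Now substitute $L(C_a)$ for $l_a$ in the polynomial $\lambda(T_i)$, and $R(C_a)$ for $r_a$ in the polynomial $\rho(S_j)$. This produces letters $L(A_i)$ and $R(B_j)$ with $A_i$ and $B_j$ self-adjoint. They are unitarily invariant because the $X_j$ are. By Lemma \ref{lem:clt}, $\ip{W\xi}{\xi}\to\prod_\alpha\nu(W_\alpha)$ for every replica word as $N,k\to\infty$.

For general $\nu$ and $m\ge1$, compress the variables to the subspace of the GNS space spanned by the words of length at most $m$. This subspace is finite dimensional, and the compressed operators have the same moments as $\nu$ up to length $m$. Up to relabelling, there are finitely many replica words of length at most $m$. Hence there are $k_m$ and $N_m$ such that, for $k=k_m$ and all $N\ge N_m$, the model above satisfies
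\[
\Big|\ip{W\xi}{\xi}-\prod_\alpha\nu(W_\alpha)\Big|<\frac1m
\]
for all these words. We may take $N_m$ increasing, and so large that the entries have size at most $D_N$ for $N\ge N_m$. Use the $m$th model when $N_m\le N<N_{m+1}$.
\end{proof}

Taking independent models and applying Theorem \ref{thm:self} gives the following.

\begin{cor}
The bi-free product of any finite collection of two-faced distributions, each in finitely many variables, is the limit of independent, unitarily invariant random bi-matrix models of the kind in Theorem \ref{thm:universal}.
\end{cor}

\begin{exam}
Take $s=1$. The letters $L(C_1+C_1^*)$ and $R(\mathrm{i}C_1-\mathrm{i}C_1^*)$ are sums of GUE matrices with Pauli matrices as coefficients. They converge to the bi-free central limit pair $(x,y)$ with unit variances and $\nu(xy)=-\nu(yx)=\mathrm{i}$.
\end{exam}

The growth of $D_N$ cannot be dispensed with.

\begin{prop}
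Consider a planar model whose entries are random $D\times D$ matrices, with $D$ fixed and with the expectation of a state on $\M_D(\bC)$ as $\varphi$. Suppose that the operator norms of its matrices are bounded in every $L^p$, uniformly in $N$. Then its limit satisfies $\nu(w'[x_i,y_j]w)=0$ for all words $w,w'$ and all $i,j$.
\end{prop}

\begin{proof}
Let $Z=L(A_i)$ and $Y=R(B_j)$, and let $w$ act on replica $1$. Put $u_1=Z^1Y^2$ and $u_2=Y^2Z^1$. Each $u_a^*u_bw$ is stacked, with largest label $2$. By (P2), all four inner products $\ip{u_bw\xi}{u_aw\xi}$ tend to $\nu(y_j^2)\nu(w^*x_i^2w)$. Thus $\|[Z^1,Y^2]w\xi\|\to0$.

Fix a sample of the random entries. By the singular value decomposition, write $B_j=\sum_{c=1}^{D^2}b_c\otimes f_c$, where the $f_c$ form an orthonormal basis of $\M_D(\bC)$ and the $b_c\in\M_N(\bC)$ are orthogonal. Let $v_c=[Z,1\otimes f_c]\,w(I_N\otimes\Omega)$, and write $\|b\|_2^2=\tr(b^*b)$. At this sample,
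\[
\|[Z^1,Y^2]w\xi\|^2=\sum_c\|v_c\|^2\|b_c\|_2^2,\qquad [Z,Y]\,w(I_N\otimes\Omega)=\sum_c(R(b_c)\otimes1)v_c.
\]
The vector $v_c$ has at most $D^2$ coordinates in $\M_N(\bC)$. The operator norms of these coordinates, and of the $b_c$, are bounded by a polynomial in the norms of the matrices of the model. Hence, for a random variable $\Xi$ that is bounded in every $L^p$ uniformly in $N$,
\[
\|(R(b_c)\otimes1)v_c\|\le\Xi\min(\|v_c\|,\|b_c\|_2)\le\Xi\,(\|v_c\|\,\|b_c\|_2)^{1/2}.
\]
Summing over $c$, squaring, and integrating by the Cauchy--Schwarz inequality shows that $[Z,Y]w(I_N\otimes\Omega)\to0$. The result follows.
\end{proof}

\section{The Gaussian Test}
\label{sec:test}

It remains to show that planarity is necessary. The point is that Gaussian matrices can be used to place several replicas inside a single one.

\begin{lem}\label{lem:encode}
For a stacked word $W$, each squared norm in \textup{(P1)} and \textup{(P2)} equals, for every $N$, a linear combination of mixed moments of the model and an independent Gaussian model. The combination depends only on $W$ and on $\nu$.
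\end{lem}

\begin{proof}
Relabel so that the labels of $W$ are $1<\cdots<m$. By symmetry it suffices to treat the conditions involving the smallest label. Let $G_1,\ldots,G_m,G'$ be independent complex Ginibre matrices with entries of variance $1/N$. Each is a linear combination of two GUE matrices. Define a linear map by
\[
\Gamma(x_1\otimes\cdots\otimes x_m\otimes\eta)=x_1G_1x_2G_2\cdots x_mG_m\otimes\eta.
\]
Since $\bE(G^*yG)=\tr(y)I_N$, the map $\Gamma$ is an isometry when the Gaussian expectation is included in the inner product.

Because $W$ is stacked, the labels applied up to any time form an interval. Build a word $\widehat W$ on a single replica by applying the letters of $W$ in order, with the following insertions.
\begin{itemize}
\item Before a left letter that introduces a new label $\beta$, other than the initial label, apply $L(G_\beta)$.
\item Before a right letter that introduces a new label $\beta$, other than the initial label, apply $R(G_{\beta-1})$.
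\item At the end, apply $R(G_m)$.
\end{itemize}
Left letters of $W$ always act on the leftmost factor present, and right letters on the rightmost. Hence $\Gamma(W\xi)=\widehat W(I_N\otimes\Omega)$. Deleting from $\widehat W$ the letters that came from label $1$ produces $\Gamma(W_{\setminus1}\xi)$ in the same way. Therefore
\[
\|W_{\setminus1}\xi\|^2\qquad\text{and}\qquad\ip{P_{11}W\xi}{W_{\setminus1}\xi}=\ip{W\xi}{W_{\setminus1}\xi}
\]
are mixed moments.

Now fix $1\le\beta\le m$. Integrating over $G_\beta$ alone gives
\begin{equation}\label{eq:condexp}
\bE_{G_\beta}\big(G_\beta^*\,x_1G_1\cdots x_mG_m\big)=\tr(x_1G_1\cdots G_{\beta-1}x_\beta)\;x_{\beta+1}G_{\beta+1}\cdots x_mG_m .
\end{equation}
The trace contracts the row index of $x_1$ with the column index of $x_\beta$. All the other indices of $x_1,\ldots,x_m$ are recorded by entries of the remaining Gaussian matrices or by the row index of the result, and distinct choices give orthogonal vectors.

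Explicitly, let $v$ have coordinates $v(a_1,b_1,\ldots,a_m,b_m)\in\H$ with respect to the matrix units. The squared norm of its image under \eqref{eq:condexp} is
\[
N^{-m-1}\sum\Big\|\sum_{a_1=b_\beta}v(a_1,b_1,\ldots,a_m,b_m)\Big\|^2=\|P_{1\beta}v\|^2,
\]
where the outer sum is over the remaining indices. Let $\widehat W'$ be $\widehat W$ with $G'$ in place of $G_\beta$. Since $G_\beta$ and $G'$ are independent and identically distributed, we conclude that
\[
\|P_{1\beta}W\xi\|^2=\big\langle L(G_\beta^*)\widehat W(I_N\otimes\Omega),\,L(G'^*)\widehat W'(I_N\otimes\Omega)\big\rangle .
\]
This is again a mixed moment. The case $\beta\ge2$ gives (P1). The case $\beta=1$, together with the two moments found above, gives (P2).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(2)]
Part (1) shows that (a) implies (b). The Gaussian model is planar by Theorem \ref{thm:self}, so (b) implies (c).

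Suppose a model with limit $\nu$ passes the Gaussian test, and fix a stacked word $W$. We may discard the variables that do not occur in $W$. By Theorems \ref{thm:self} and \ref{thm:universal}, there is a planar model with the same limit $\nu$. It also passes the Gaussian test, since (a) implies (c). Thus the mixed moments of the two models with the Gaussian model have the same limits. By Lemma \ref{lem:encode}, the norms in (P1) and (P2) have the same limits for the two models. These limits vanish for the planar model, and hence for the given one.
\end{proof}

\begin{rem}
Planarity is strictly weaker than self-averaging. The models of \cite[Section 5]{S}, whose entries are creation and annihilation operators on a full Fock space, are bi-free from the constant matrices for every $N$. Conditioning on the GUE matrices shows that they pass the Gaussian test. However, left creation operators acting on two replicas in opposite orders can give orthogonal unit vectors, so \eqref{eq:reorder} fails. By Theorem \ref{thm:main}, these models are nevertheless asymptotically bi-free from every independent model of Sections \ref{sec:self} and \ref{sec:universal} that is unitarily invariant.
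\end{rem}

\begin{rem}
Suppose all the letters are left letters. The proof of Lemma \ref{lem:key} then uses only the conditions involving the smallest label. In Lemma \ref{lem:encode}, the final $R(G_m)$ may be replaced by an initial $L(G_m)$, so that only left letters are needed there as well. We obtain a criterion for ordinary freeness. If independent families of matrices with non-commuting entries satisfy Definition \ref{defn:model}, and each is asymptotically free from independent GUE matrices, then they are asymptotically free from one another after rotation.
\end{rem}

\begin{thebibliography}{99}

\bibitem{B} P. Biane, \emph{Representations of unitary groups and free convolution}, Publ. Res. Inst. Math. Sci. \textbf{31} (1995), 63--79.

\bibitem{BG} A. Bufetov and V. Gorin, \emph{Representations of classical Lie groups and quantized free convolution}, Geom. Funct. Anal. \textbf{25} (2015), 763--814.

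\bibitem{CNS} I. Charlesworth, B. Nelson, and P. Skoufranis, \emph{On two-faced families of non-commutative random variables}, Canad. J. Math. \textbf{67} (2015), 1290--1325.

\bibitem{CS} I. Charlesworth and P. Skoufranis, \emph{Analogues of entropy in bi-free probability theory: microstates}, arXiv:1902.03874.

\bibitem{CoNS} B. Collins, J. Novak, and P. \'Sniady, \emph{Semiclassical asymptotics of $GL_N(\mathbb{C})$ tensor products and quantum random matrices}, Selecta Math. (N.S.) \textbf{24} (2018), 2571--2623.

\bibitem{CoS} B. Collins and P. \'Sniady, \emph{Integration with respect to the Haar measure on unitary, orthogonal and symplectic group}, Comm. Math. Phys. \textbf{264} (2006), 773--795.

\bibitem{CY} B. Collins and W. Yuan, \emph{Operator norm bounds for multi-leg matrix tensors and applications to random matrix theory}, arXiv:2603.27659.

\bibitem{CuS} S. Curran and R. Speicher, \emph{Asymptotic infinitesimal freeness with amalgamation for Haar quantum unitary random matrices}, Comm. Math. Phys. \textbf{301} (2011), 627--659.

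\bibitem{G1} M. Gao, \emph{Compound bi-free Poisson distributions}, arXiv:1806.01007.

\bibitem{G2} M. Gao, \emph{Non-Gaussian random matrix models for two-faced families of random variables having bi-free central limit distributions}, arXiv:1806.05399.

\bibitem{HS} M. B. Halpern and C. Schwartz, \emph{The algebras of large $N$ matrix mechanics}, Internat. J. Modern Phys. A \textbf{14} (1999), 3059--3119.

\bibitem{MN} M. Mastnak and A. Nica, \emph{Double-ended queues and joint moments of left-right canonical operators on full Fock space}, Internat. J. Math. \textbf{26} (2015), 1550016.

\bibitem{NS} A. Nica and R. Speicher, \emph{Lectures on the Combinatorics of Free Probability}, London Math. Soc. Lecture Note Ser. 335, Cambridge University Press, 2006.

\bibitem{Sh} D. Shlyakhtenko, \emph{Limit distributions of matrices with bosonic and fermionic entries}, in Free Probability Theory, Fields Inst. Commun. 12, Amer. Math. Soc., 1997, 241--252.

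\bibitem{Sh2026} D. Shlyakhtenko, \emph{Failure of strong convergence of matrices with fermionic entries}, arXiv:2606.28648.

\bibitem{S} P. Skoufranis, \emph{Some bi-matrix models for bi-free limit distributions}, arXiv:1506.01725.

\bibitem{Sp} R. Speicher, \emph{A non-commutative central limit theorem}, Math. Z. \textbf{209} (1992), 55--66.

\bibitem{V1991} D. Voiculescu, \emph{Limit laws for random matrices and free products}, Invent. Math. \textbf{104} (1991), 201--220.

\bibitem{V2014} D. Voiculescu, \emph{Free probability for pairs of faces I}, Comm. Math. Phys. \textbf{332} (2014), 955--980.

\end{thebibliography}

\end{document}
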